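\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{\hfill{\normalsize MSC 20D20}\\[1cm]
\bfseries On the strong pronormality of Hall subgroups with a Sylow tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a Hall subgroup with a Sylow tower is strongly
pronormal. The only obstacle is an explicit family of linear and unitary
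composition factors. In particular, Problem 17.45(c) of the Kourovka Notebook
has a negative answer in general, and a positive answer for Hall subgroups of
order divisible by $2$ or by $3$.
\end{abstract}

\section*{Introduction}

Throughout, $\pi$ is a set of primes and $\pi'$ is its complement. The sets of
primes dividing an integer $n$ and the order of a finite group $G$ are written
$\pi(n)$ and $\pi(G)$. A {\it $\pi$-Hall subgroup} is a $\pi$-subgroup whose
index is a $\pi'$-number. As in \cite{Hall}, $G\in E_\pi$ means that $G$ has
such subgroups, $G\in C_\pi$ means that they form one conjugacy class, and
$G\in D_\pi$ means that, in addition, every $\pi$-subgroup lies in one of them.
A group has a {\it Sylow tower of complexion} $(p_1,\dots,p_m)$ if it has a
normal series whose factors, read from the bottom, are isomorphic to its Sylow
$p_1$-, \dots, $p_m$-subgroups. It is {\it $r$-nilpotent} if it has a normal
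$r$-complement. A subgroup $H$ of $G$ is {\it pronormal} if $H$ and $H^g$ are
conjugate in $\langle H,H^g\rangle$ for all $g\in G$. It is {\it strongly
pronormal} if, for all $K\le H$ and $g\in G$, the group $K^g$ is conjugate in
$\langle H,K^g\rangle$ to a subgroup of $H$. Statements that depend on the
classification of finite simple groups are marked (mod CFSG).

Sylow subgroups are strongly pronormal, and so are nilpotent Hall subgroups, by
Wielandt's theorem \cite{Wie}. The most general known result of this kind is
that $\pi$-Hall subgroups of $D_\pi$-groups are strongly pronormal (mod CFSG,
\cite{Man,VMR}). Ordinary pronormality is known for Hall subgroups with a Sylow
tower \cite[Theorem~A1]{Hall}, for Hall subgroups of simple groups (mod CFSG,
\cite{VR12}), and for $\pi$-Hall subgroups of $C_\pi$-groups (mod CFSG,
\cite{VR13}). In \cite[Problem~17.45]{Kour} Vdovin and Revin asked whether Hall
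subgroups of simple groups are strongly pronormal (part (b)), and whether
{\it a Hall subgroup with a Sylow tower is strongly pronormal in every finite
group} (part (c)). Nesterov \cite{Nes} answered part (b) in the negative. To
our knowledge part (c) has remained open. We settle it here, and we need two
definitions to state the result.

Let $S=\PSL_n^\eps(q)$, where $\eps=1$ for linear and $\eps=-1$ for unitary
groups. Consider the following conditions on an odd prime $r\in\pi$ with
$r\le n$.

\smallskip
(S1) $\eps q$ is a primitive root modulo $r^2$, and $[n/(r-1)]=[n/r]$.

(S2) The set $(\pi\cap\pi(S))\setminus\{r\}$ is nonempty, and each of its
members divides $q-\eps$ and is greater than $n$.
\smallskip

\noindent We call $S$ {\it $\pi$-singular} if these conditions hold with $r<n$.

Next, fix a chief series $1=G_0<G_1<\dots<G_m=G$. We call a $\pi$-Hall subgroup
$H$ of $G$ {\it stable} if, for every $i$, the conjugacy class of
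$(H\cap G_i)G_{i-1}/G_{i-1}$ in $G_i/G_{i-1}$ is $G$-invariant.

\begin{Theo}\label{Main} {\em (mod CFSG)}
Suppose that a $\pi$-Hall subgroup $H$ of a finite group $G$ has a Sylow tower,
or has order not divisible by $6$. Then $H$ is strongly pronormal if and only
if $H$ is stable and no composition factor of $G$ is $\pi$-singular.
\end{Theo}

Stability is automatic if $H$ has a Sylow tower, and also if $G\in C_\pi$, for
instance if $2\notin\pi$ (Lemma \ref{stable}). In these cases strong
pronormality depends only on the composition factors of $G$.

\begin{Cor}\label{Answer} {\em (mod CFSG)}
The following statements hold.

$(1)$ If $\pi$ contains $2$ or $3$, then every $\pi$-Hall subgroup with a Sylow
tower is strongly pronormal.

$(2)$ If $\pi$ is finite, $|\pi|\ge2$ and $2,3\notin\pi$, then infinitely many
simple $C_\pi$-groups have a $\pi$-Hall subgroup with a Sylow tower that is not
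strongly pronormal.
\end{Cor}

Every $E_\pi$-group has a pronormal $\pi$-Hall subgroup \cite{RV15}. By
Corollary \ref{Answer}(2) it need not have a strongly pronormal one, but for
some sets $\pi$ it does.

\begin{Cor}\label{Exist} {\em (mod CFSG)}
If $\pi$ contains exactly one of the primes $2$ and $3$, then every
$E_\pi$-group has a strongly pronormal $\pi$-Hall subgroup.
\end{Cor}

We deduce Theorem \ref{Main} from its almost simple case.

\begin{Theo}\label{Simple} {\em (mod CFSG)}
Let $S$ be a nonabelian simple group that is not $\pi$-singular, and let
$S\le X\le\Aut(S)$. Suppose that $X=HS$, where $H$ is a $\pi$-Hall subgroup of
$X$ that has a Sylow tower or has order not divisible by $6$. Then $H$ is
strongly pronormal in $X$.
\end{Theo}

For subgroups of even order the main tool is the following analogue of
Wielandt's theorem. It applies, for example, to supersolvable Hall subgroups of
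even order.

\begin{Theo}\label{Dom} {\em (mod CFSG)}
Suppose that $2\in\pi$ and that a finite group $G$ has a $2$-nilpotent
$\pi$-Hall subgroup $H$. Then every $2$-nilpotent $\pi$-subgroup of $G$ is
conjugate to a subgroup of $H$.
\end{Theo}

Our method comes from the paper \cite{VR08} of Vdovin and Revin on the property
$C_\pi$. There, the classes of Hall subgroups induced on a normal subgroup are
recognized as the invariant ones, and an invariant class in a product of simple
groups is assembled from one factor in each orbit
\cite[Lemmas~11, 14 and~15]{VR08}. The proof ends by comparing the primes that
divide the number of classes with those that divide the order of the acting
group. We apply this scheme to individual Hall subgroups instead of classes,
and the acting group is the subgroup $K$ that has to be embedded
(Lemma~\ref{glue}). In the simple factors we count the tori fixed by a normal
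$r$-complement of $K$, and show that their number is prime to $r$
(Lemma~\ref{torus}).

The assumption on $H$ in Theorem \ref{Main} cannot be dropped, as is shown by
the $\{2,3\}$-Hall subgroup of $\PSp_{10}(7)$ found in \cite{Nes}. We do not
treat Hall subgroups of order divisible by $6$ that have no Sylow tower.

\section{Notation and preliminary results}

All groups other than algebraic groups are finite. We write $K\le_M H$ if
$K^m\le H$ for some $m\in M$. If $A\unlhd G$, then an {\it $A$-class} is a
conjugacy class of subgroups of $A$. For subgroups $S$ and $K$ of $G$, the
group of automorphisms of $S$ induced by $N_K(S)$ is denoted by $\Aut_K(S)$. A
nonabelian simple group is identified with its group of inner automorphisms.

The first two lemmas collect known facts.

\begin{Lemma}\label{base}
Let $A\unlhd G$.

$(1)$ If $H$ is a $\pi$-Hall subgroup of $G$, then $H\cap A$ and $HA/A$ are
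$\pi$-Hall subgroups of $A$ and $G/A$. Every $\pi$-separable group lies in
$D_\pi$.

$(2)$ {\em (\cite[Theorem~A1]{Hall})} Two $\pi$-Hall subgroups with Sylow
towers of the same complexion are conjugate.

$(3)$ {\em (\cite{Wie})} A group with a nilpotent $\pi$-Hall subgroup lies in
$D_\pi$.

$(4)$ {\em (\cite[Lemma~2.1(e)]{RV10})} If $G/A$ is a $\pi$-group and the
$A$-class of a $\pi$-Hall subgroup $U$ of $A$ is $G$-invariant, then
$U=H\cap A$ for a $\pi$-Hall subgroup $H$ of $G$.
\end{Lemma}

\begin{Lemma}\label{known} {\em (mod CFSG)}
The following statements hold.

$(1)$ {\em (\cite[Theorem~7.7]{RV06})} If $A\unlhd G$, then $G\in D_\pi$ if and
only if $A\in D_\pi$ and $G/A\in D_\pi$.

$(2)$ {\em (\cite{Man,VMR})} In a $D_\pi$-group, every overgroup of a
$\pi$-Hall subgroup lies in $D_\pi$.

$(3)$ {\em (\cite{VR12})} Hall subgroups of simple groups are pronormal.

$(4)$ {\em (\cite[Theorem~1]{RV14})} If $A\unlhd G\in E_\pi$, then some
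$A$-class of $\pi$-Hall subgroups of $A$ is $G$-invariant.

$(5)$ {\em (\cite{Gr87})} If $2\notin\pi$, then $E_\pi=C_\pi$.
\end{Lemma}

\begin{Lemma}\label{reform}
Let $H$ be a $\pi$-Hall subgroup of $G$, and let $A\unlhd G$.

$(1)$ $H$ is strongly pronormal if and only if $K\le_M H$ whenever
$H\le M\le G$, $g\in G$ and $K\le M\cap H^g$.

$(2)$ If $H$ is strongly pronormal, then $HA/A$ is strongly pronormal in $G/A$,
and $H$ is stable.

$(3)$ Let $H\le M\le HA$. If a $\pi$-subgroup $K$ of $M$ normalizes
$(H\cap A)^m$ for some $m\in M$, then $K\le_M H$.
\end{Lemma}

\begin{proof}
Part (1) and the first claim of (2) follow directly from the definition. If $H$
is strongly pronormal, then (1) with $M=HA$ and $K=(H\cap A)^g$ shows that the
$A$-class of $H\cap A$ is $G$-invariant. Applying this in each $G/G_{i-1}$, we
see that $H$ is stable.

For (3) put $V=(H\cap A)^m$. In the series
$1\le V\le N_{M\cap A}(V)\le N_M(V)$ the middle factor is a $\pi'$-group and
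the other two are $\pi$-groups. So $N_M(V)\in D_\pi$, and this group contains
both $K$ and $H^m$.
\end{proof}

\begin{Lemma}\label{stable} {\em (mod CFSG)}
A $\pi$-Hall subgroup with a Sylow tower is stable. Every $E_\pi$-group has a
stable $\pi$-Hall subgroup, and so all $\pi$-Hall subgroups of a $C_\pi$-group
are stable.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma \ref{base}(2), applied in each chief factor.
Let $G\in E_\pi$. By induction $G/G_1$ has a stable $\pi$-Hall subgroup
$B/G_1$. By Lemma \ref{known}(4), $G_1$ has a $\pi$-Hall subgroup $U$ whose
class is $G$-invariant. Lemma \ref{base}(4) gives a $\pi$-Hall subgroup $H$ of
$B$ with $H\cap G_1=U$. It is a stable $\pi$-Hall subgroup of $G$.
\end{proof}

The next lemma is the counterpart of \cite[Lemmas~14 and~15]{VR08} for
invariant subgroups.

\begin{Lemma}\label{glue} {\em (mod CFSG)}
Let $A=S_1\times\dots\times S_k\unlhd G$, where the $S_i$ are nonabelian simple
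groups. Let $H$ be a $\pi$-Hall subgroup of $G$, let $H\le M\le HA$, and let
$K$ be a $\pi$-subgroup of $M$. Suppose that, for every $i$, the group
$N_K(S_i)$ normalizes an $S_i$-conjugate of $H\cap S_i$ contained in $M$. Then
$K\le_M H$.
\end{Lemma}

\begin{proof}
Put $U_i=H\cap S_i$, so that $H\cap A=U_1\times\dots\times U_k$. Choose one
factor $S_i$ from each $K$-orbit, and let $V_i$ be the conjugate of $U_i$ given
by the assumption. If $x\in K$ and $S_i^x=S_j$, put $V_j=V_i^x$. This does not
depend on $x$, since $N_K(S_i)$ normalizes $V_i$. Thus
$V=V_1\times\dots\times V_k$ is a $K$-invariant subgroup of $M$.

Since $K\le HA$ and $H$ permutes the groups $U_j$, each $V_j$ is conjugate to
$U_j$ in $S_j$. By Lemma \ref{known}(3) they are conjugate in
$\langle U_j,V_j\rangle\le M\cap S_j$. Hence $V=(H\cap A)^m$ with $m\in M$, and
Lemma \ref{reform}(3) applies.
\end{proof}

We turn to conditions (S1) and (S2). The Hall subgroups that occur here were
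found by Gross \cite{Gr95}, and we recall their construction. Let
$\widehat G=\GL_n^\eps(q)$ act on its natural module with a basis
$e_1,\dots,e_n$, which is orthonormal if $\eps=-1$. Put $k=[n/r]$. From
$kr\le n<(k+1)(r-1)$ we get $k<r-1$. Therefore
$$|\widehat G|_\pi=\prod_{i=1}^n|(\eps q)^i-1|_\pi=r^k\,(q-\eps)_\pi^{\,n}.$$
Let $\widehat A$ be the $\pi$-Hall subgroup of the diagonal group. Let $R$ be
generated by the permutation matrices of the $k$ cycles $(1,\dots,r)$,
$(r+1,\dots,2r)$, \dots. Then $\widehat U=\widehat AR$ is a $\pi$-Hall subgroup
of $\widehat G$ with a Sylow tower. Since $(n,q-\eps)$ is a $\pi'$-number, every
$\pi$-subgroup of $\PGL_n^\eps(q)$ lies in $S=\PSL^\eps_n(q)$. In particular,
the image $U$ of $\widehat U$ is a $\pi$-Hall subgroup of $S$. As
$2\notin\pi$, every $\pi$-Hall subgroup of $S$ is conjugate to $U$.

\begin{Lemma}\label{singular}
Let $S$ be $\pi$-singular, let $U$ be as above, and put $L=C_S(Z(U))$. Then $L$
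has a cyclic subgroup $K$ that is conjugate to a subgroup of $U$ in $S$, but
not in $L$.
\end{Lemma}

\begin{proof}
Suppose that $a,b\in\widehat G$, that $a$ is a $\pi$-element, and that
$a^b=\mu a$ for a scalar $\mu$. The order of $\mu$ is a $\pi$-number dividing
$(n,q-\eps)$, so $\mu=1$. Hence $Z(U)$ is the image of
$Z(\widehat U)=C_{\widehat A}(R)$, and the preimage of $L$ centralizes
$C_{\widehat A}(R)$. The subspace $V_1=\langle e_1,\dots,e_r\rangle$ is an
eigenspace of an element of $C_{\widehat A}(R)$, so $L$ stabilizes $V_1$.

Write $V_1=\langle u\rangle\oplus W$, where $u=e_1+\dots+e_r$ and $W$ consists
of the vectors with coordinate sum zero. In the unitary case this sum is
orthogonal. Let $\lambda$ be a scalar of prime order $t\in\pi\cap\pi(q-\eps)$.
Define four elements of $\widehat G$:
\begin{itemize}
\item $x$ is the permutation matrix of $(1,\dots,r)$;
\item $y_0$ multiplies $e_{r+1}$ by $\lambda$ and fixes the other basis vectors;
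\item $y$ multiplies $u$ by $\lambda$ and is trivial on
$W+\langle e_{r+1},\dots,e_n\rangle$;
\item $g$ interchanges $\langle u\rangle$ and $\langle e_{r+1}\rangle$ and is
trivial on $W+\langle e_{r+2},\dots,e_n\rangle$.
\end{itemize}
Then $x^g=x$ and $y_0^g=y$. So $\langle x,y\rangle$ is a cyclic subgroup of
$\widehat U^g$ of order $rt$. Its image $K$ satisfies $K\le_S U$ by
Lemma \ref{base}(2). The elements of $C_{\widehat A}(R)$ are scalar on $V_1$,
so they commute with $x$ and $y$. Thus $K\le L$.

Suppose that $K^l\le U$ with $l\in L$, and lift $l$ to $\widehat G$. The
$\pi$-elements $x^l$ and $y^l$ lie in $\widehat UZ(\widehat G)$, and hence in
$\widehat U$. Since $l$ stabilizes $V_1$, the element $x^l$ has order $r$ on
$V_1$. So it permutes $\langle e_1\rangle,\dots,\langle e_r\rangle$
transitively. The element $y^l$ is diagonal and commutes with $x^l$, so it is
scalar on $V_1$. But $y$ has the eigenvalues $\lambda$ and $1$ on $V_1$, a
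contradiction.
\end{proof}

\noindent{\bf Example 1.} Let $\pi=\{5,7\}$ and $S=\PSL_6(8)$. Since $8$ is a
primitive root modulo $25$, the group $S$ is $\pi$-singular with $r=5$. By
Lemma \ref{singular} its Hall subgroup $7^5:5$ is not strongly pronormal. This
answers Problem 17.45(c) without using the classification.

\smallskip
\noindent{\bf Example 2.} Let $\pi=\{5,11\}$ and $S=\PSL_6(23)$. Again $S$ is
$\pi$-singular with $r=5$, and now the Hall subgroup $11^5:5$ is supersolvable.
The groups $L$ and $K$ of Lemma \ref{singular} show that Theorem \ref{Dom}
becomes false if the prime $2$ is replaced by $5$.

\smallskip
The following lemma states what we use from the classification of Hall
subgroups of simple groups. For a group of Lie type, $\F_q$ is the base field
and $p$ is its characteristic.

\begin{Lemma}\label{list} {\em (mod CFSG)}
Let $U$ be a $\pi$-Hall subgroup of a simple group $S\notin D_\pi$, and let $r$
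be the least prime in $\pi\cap\pi(S)$. Suppose that $U$ has a Sylow tower, or
has order not divisible by $6$, or is $2$-nilpotent. Then one of the following
holds.

$(1)$ $S$ is of Lie type, $p\in\pi$, and $U$ lies in a Borel subgroup.

$(2)$ $S=M_{11}$ and $U\simeq3^2:Q_8.2$; or $S=J_1$ and $U$ is one of
$2\times\Alt_4$, $2^3:7$, $2^3:7:3$; or $S=O'N$ and $U\simeq3^4:5$.

$(3)$ $S=\PSL_2(q)$, $p\ge5$, and $U\simeq\Alt_4$; or $S={}^2G_2(q)$ and $U$ is
a Frobenius group $2^3:7$.

$(4)$ $S$ is of Lie type, $p\notin\pi$, $r=2$, and
$\pi\cap\pi(S)\subseteq\pi(q-\eps)$, where $\eps=\pm1$ and
$q\equiv\eps\pmod4$. The group $U$ has an abelian normal $2$-complement. If
$3\in\pi$, then $S$ is $\PSL_2(q)$, $\PSp_4(q)$, or $\PSL_n^{-\eps}(q)$ with
$3\le n\le5$.

$(5)$ $S$ is $F_4(q)$, $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$, $r\in\{3,5\}$, and
$\pi\cap\pi(S)\subseteq\pi(q-\eps)$, where $\eps=\pm1$. The group $U$ has an
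abelian normal $r$-complement.

$(6)$ $S=\PSL_n^\eps(q)$, $2<r\le n$, and {\rm (S1)} and {\rm (S2)} hold.
\end{Lemma}

\begin{proof}
All the lists quoted below are collected in \cite{Surv}. Since
$S\notin D_\pi$, we have $U\ne S$ and $|\pi\cap\pi(S)|\ge2$.

Let $S$ be of Lie type with $p\in\pi$. By \cite{Rev}, $U$ lies in a Borel
subgroup, or is a larger parabolic subgroup of a linear or orthogonal group.
Such a parabolic subgroup has order divisible by $6$, has no nontrivial normal
Sylow subgroup, and is not $2$-nilpotent. So (1) holds.

Let $2\notin\pi$. The simple groups in $E_\pi\setminus D_\pi$ are listed in
\cite{VMR}. Apart from groups with $p\in\pi$, they are $O'N$ with
$\pi\cap\pi(S)=\{3,5\}$, the groups in (6), and some of the groups in (5). In
the last case $U$ normalizes a maximal torus and $r$ is the only prime of $\pi$
dividing the order of the Weyl group. This gives the stated structure of $U$.

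Let $2\in\pi$. The tables for the alternating groups, the sporadic groups and
the Tits group leave only the pairs in (2) and the pair $(\Alt_5,\Alt_4)$. The
latter falls under (1), since $\Alt_5\simeq\PSL_2(4)$. For groups of Lie type
with $3,p\notin\pi$, \cite[\S5]{RV06} gives (4) or the Ree group in (3). For
$3\in\pi$ and $p\notin\pi$ the Hall subgroups are listed in \cite{RV10}. Each
of them has a section $\Sym_4$ or $\Alt_5$, except for $\Alt_4$ and the
dihedral groups in $\PSL_2(q)$, and the groups built from one or two
$2$-dimensional blocks of dihedral type in $\PSp_4(q)$ and in
$\PSL_n^{-\eps}(q)$, $3\le n\le5$. These exceptions satisfy (3) or (4).
\end{proof}

Let $C$ be a connected reductive algebraic group with a Frobenius endomorphism
$\sigma$ over $\F_q$, and let $C_\sigma$ be the group of fixed points. An
{\it $\eps$-torus} of $(C,\sigma)$ is a torus on which $\sigma$ acts as
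$d\mapsto d^{\eps q}$. These are the $\Phi_1$-tori ($\eps=1$) and the
$\Phi_2$-tori ($\eps=-1$) of Brou\'e and Malle \cite{BM}, and the next lemma is
a standard consequence of their Sylow theorems.

\begin{Lemma}\label{count}
The maximal $\eps$-tori of $(C,\sigma)$ are conjugate under $C_\sigma$. Their
dimension is the multiplicity of $x-\eps$ in the order polynomial of
$(C,\sigma)$. Their number is prime to every odd prime divisor of $q-\eps$, and
it is odd if $4$ divides $q-\eps$.
\end{Lemma}

\begin{proof}
The first two claims are part of \cite[Theorem~3.4]{BM}. Let $D$ be a maximal
$\eps$-torus, and let $f(x)$ be the quotient of the order polynomials of $C$
and $C_C(D)$. It is a product of a power of $x$ and cyclotomic polynomials. The
congruence in the same theorem says that
$f(\eps)=|N_{C_\sigma}(D):C_{C_\sigma}(D)|$. So the number of maximal
$\eps$-tori is $f(q)/f(\eps)$.

Let $\ell$ be a prime divisor of $q-\eps$, with $4\mid q-\eps$ if $\ell=2$. Up
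to sign, each cyclotomic factor of $f(x)$ is $\Phi_m(\eps x)$ with $m>1$. The
numbers $\Phi_m(\eps q)$ and $\Phi_m(1)$ have the same $\ell$-part, namely
$\ell$ if $m$ is a power of $\ell$, and $1$ otherwise. The last claim follows.
\end{proof}

\begin{Lemma}\label{torus} {\em (mod CFSG)}
Let $S\le X=HS\le\Aut(S)$, where $H$ is a $\pi$-Hall subgroup of $X$. Suppose
that $S$, $U=H\cap S$ and $r$ are as in part $(4)$ or $(5)$ of
Lemma~{\rm\ref{list}}, where now $S\in D_\pi$ is allowed. Then $H$ is
$r$-nilpotent, and $K\le_X H$ for every $r$-nilpotent $\pi$-subgroup $K$
of~$X$.
\end{Lemma}

\begin{proof}
Put $\tau=\pi\setminus\{r\}$. This set consists of odd primes. Since $S$ has an
abelian $\tau$-Hall subgroup, every group between $S$ and $\Aut(S)$ lies in
$D_\tau$, by Lemmas \ref{base}(3) and \ref{known}(1).

Assume first that $S\ne{}^2G_2(q)$. Write $S=O^{p'}(\bG_\sigma)$, where $\bG$
is a simple algebraic group of adjoint type and $\sigma$ is a Frobenius
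endomorphism over $\F_q$. By \cite[\S2.5]{GLS},
$\Aut(S)=\bG_\sigma\rtimes\Gamma$, where $\Gamma$ is generated by the standard
field and graph automorphisms. Each automorphism of $S$ extends to a bijective
endomorphism of $\bG$ commuting with $\sigma$, uniquely up to powers of
$\sigma$. Hence $Y=\bG_\sigma X$ acts on the set $\Omega$ of maximal
$\eps$-tori of $(\bG,\sigma)$.

If $\bG$ has type $D_4$, then $3\notin\pi$. Therefore every $\tau$-subgroup of
$\Gamma$ is cyclic and central in $\Gamma$. If its order is $j$, then it is
generated by the restriction of a Frobenius endomorphism $\sigma_j$ over
$\F_{q_j}$, where $q_j^{\,j}=q$ and $\sigma_j^{\,j}=\sigma$. The pairs
$(\bG,\sigma_j)$ and $(\bG,\sigma)$ have the same order polynomial. Since $j$
is odd and the unit groups modulo $3$, $4$ and $5$ are $2$-groups,
\begin{equation}\label{cong}
r\mid q_j-\eps,\quad\text{and}\quad 4\mid q_j-\eps\ \text{ if }r=2.
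\end{equation}

For $D\in\Omega$ the centralizer $T=C_{\bG}(D)$ is a maximal torus. (Indeed, if
$\gamma$ is the diagram symmetry attached to $\sigma$ and $w_0$ is the longest
element of the Weyl group, then the sum of the positive coroots is a regular
vector fixed by $\gamma$ and negated by $w_0\gamma$.) As
$\bG_\sigma=ST_\sigma$, the group $S$ is transitive on $\Omega$. So $|\Omega|$
divides $|S|$, and by Lemma \ref{count} it is a $\pi'$-number. Put
$W=N_{\bG_\sigma}(D)/T_\sigma$.

\smallskip
{\it $(a)$ $W$ is a $\tau'$-group, and all subgroups of $N_Y(D)$ lie in
$D_\pi$.}
\smallskip

Suppose that $t\in\tau$ divides $|\bG_\sigma:S|$. Then $t\mid q-\eps$, and the
restrictions in (4) and (5) exclude $t=3$. So $S=\PSL_n^\eps(q)$ with
$t\mid n$ and $t\ge5$. But then the Sylow $t$-subgroups of $S$ are nonabelian,
which is false. Thus $\bG_\sigma$ has abelian Sylow $t$-subgroups for all
$t\in\tau$.

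Now suppose that $t\in\tau$ divides $|W|$. Then $t\mid q-\eps$, so all elements
of order $t$ of $D$ lie in $\bG_\sigma$. By Minkowski's lemma $W$ acts
faithfully on the group they generate. This gives a nonabelian $t$-subgroup of
$\bG_\sigma$, a contradiction. Finally, a nonabelian simple section of $N_Y(D)$
is a section of $W$, so it lies in $D_\pi$ by Sylow's theorem. Now (a) follows
from Lemma \ref{known}(1).

\smallskip
{\it $(b)$ The number of fixed points in $\Omega$ of any $\tau$-subgroup $B$ of
$Y$ is prime to $r$.}
\smallskip

By (a), the stabilizer of a point contains a $\tau$-Hall subgroup of $Y$. As
$Y\in D_\tau$, the group $B$ has a fixed point. Let $D$ be any such point. Put
$B_0=B\cap\bG_\sigma$ and $j=|B:B_0|$. By (a) we have $B_0\le T$. So
$C=C_{\bG}(B_0)^\circ$ is reductive and contains $D$.

A generator of $B$ modulo $B_0$ is induced by an endomorphism
$\psi=\sigma_jg$ with $g\in\bG_\sigma$. By the Lang--Steinberg theorem $\psi$
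is conjugate to $\sigma_j$, so it is a Frobenius endomorphism over $\F_{q_j}$.
It stabilizes $B_0$, $C$ and $D$. Moreover $\psi^j\in\sigma B_0$, so $\psi^j$
and $\sigma$ agree on $C$.

A maximal $\eps$-torus of $(\bG,\sigma_j)$ belongs to $\Omega$, because $j$ is
odd and the order polynomials coincide. Hence some $\bG_\sigma$-conjugate of
$\sigma_j$ acts on $D$ as $d\mapsto d^{\eps q_j}$. So $\psi$ acts on $D$ as the
product of this map and an element $w\in W$. Taking $j$th powers gives
$w^j=1$, and then $w=1$ by (a). Thus $D$ is an $\eps$-torus of $(C,\psi)$. It
is maximal, since by its dimension it is maximal even in $(\bG,\psi)$.

Conversely, every maximal $\eps$-torus of $(C,\psi)$ is conjugate to $D$ under
$C_\psi$. This group lies in $\bG_\sigma$ and centralizes $B$. So the fixed
points of $B$ are exactly the maximal $\eps$-tori of $(C,\psi)$. Now (b)
follows from \eqref{cong} and Lemma \ref{count}.

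\smallskip
{\it $(c)$ Every $r$-nilpotent $\pi$-subgroup $K$ of $Y$ fixes a point of
$\Omega$.}
\smallskip

If $B$ is the normal $r$-complement of $K$, then the $r$-group $K/B$ acts on
the set of fixed points of $B$, whose size is prime to $r$.

\smallskip
{\it $(d)$ Every $\pi$-subgroup of $N_Y(D)$ is $r$-nilpotent.}
\smallskip

Let $j=|Y:\bG_\sigma|_\tau$, and let $\varphi\in Y$ be the restriction of
$\sigma_j$. We have $(q-\eps)_r=(q_j-\eps)_r$ by \eqref{cong}. The computation
in Lemma \ref{count} then shows that $|\bG_\sigma:\bG_{\sigma_j}|$ is prime to
$r$. Since $\varphi$ centralizes $\bG_{\sigma_j}(\Gamma\cap Y)$, it centralizes
a Sylow $r$-subgroup $R$ of $Y$. By (c) and transitivity we may assume that
$\langle\varphi\rangle\times R$ fixes $D$. Then
$O_\tau(T_\sigma)\langle\varphi\rangle R$ is an $r$-nilpotent $\pi$-Hall
subgroup of the $D_\pi$-group $N_Y(D)$. This proves (d).

\smallskip
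Let $H_1$ be a $\pi$-Hall subgroup of $N_X(D)$. It is a $\pi$-Hall subgroup of
$X$. Both $H_1\cap S$ and $U$ have an abelian normal $r$-complement, so they
are conjugate in $S$ by Lemma \ref{base}(2). By Lemma \ref{reform}(3), $H_1$ is
conjugate to $H$. The two claims now follow from (a), (c) and (d).

It remains to consider $S={}^2G_2(q)$. Here $r=2$, $\eps=-1$ and $3\notin\pi$.
We use the following facts \cite{Kle}. The index $|X:S|$ is odd, the Sylow
$2$-subgroups are abelian, and all involutions of $S$ are conjugate. An
involution $z$ has centralizer $\langle z\rangle\times\PSL_2(q)$ in $S$. There
is a cyclic Hall subgroup $J$ of order $(q+1)/4$, and $O_2(N_S(J_0))$ is a
four-group whenever $1\ne J_0\le J$.

The index $q^2(q^2-q+1)$ of $C_X(z)$ in $X$ is a $\pi'$-number. The socle
$\PSL_2(q)$ of $C_X(z)/\langle z\rangle$ has a dihedral $\pi$-Hall subgroup.
By Lemma \ref{base}(2),(4) it extends to a $\pi$-Hall subgroup
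$H_1/\langle z\rangle$, to which the case already proved applies. So $H_1$ is a
$2$-nilpotent $\pi$-Hall subgroup of $X$, and it contains a conjugate of every
$2$-nilpotent $\pi$-subgroup of $C_X(z)$. As above, $H_1$ is conjugate to $H$.

Let $B$ be the normal $2$-complement of $K$. If $K=B$, then $K\le_X H$ because
$X\in D_\tau$. Otherwise it is enough to show that $K$ centralizes an
involution. If $B\cap S=1$, then $K=B\times(K\cap S)$ with $K\cap S$ a
nontrivial abelian $2$-group, as required. If $B\cap S\ne1$, then $B\cap S$ is
conjugate to a subgroup of $J$ by Lemma \ref{base}(3). So the $3'$-group $K$
normalizes a four-group, and it centralizes one of its involutions.
\end{proof}

\section{Proof of Theorem \ref{Dom}}

Let $K$ be a $2$-nilpotent $\pi$-subgroup, and let $A$ be a minimal normal
subgroup of $G$. By induction, applied to $G/A$, we may assume that $K\le HA$.
If $A$ is abelian, then $HA$ is $\pi$-separable and we are done. Otherwise we
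apply Lemma \ref{glue} with $M=HA$. It suffices to prove, for each simple
factor $S$ of $A$, that $\Aut_K(S)$ is conjugate to a subgroup of $\Aut_H(S)$
in $\Aut_H(S)S$. So we may assume that $S\le G=HS\le\Aut(S)$.

If $S\in D_\pi$, then $G\in D_\pi$ by Lemma \ref{known}(1). Otherwise
Lemma \ref{list} applies to $U=H\cap S$, which is $2$-nilpotent of even order.

Case (1) of that lemma cannot occur. For odd $p$ a Borel subgroup has even
index. For $p=2$ the normal $2$-complement of $U$ centralizes a Sylow
$2$-subgroup of $S$, so it is trivial and $S\in D_\pi$. In cases (2), (3), (5)
and (6) the group $U$ has odd order or is not $2$-nilpotent, unless
$S=M_{11}$. Case (4) is covered by Lemma \ref{torus}.

Finally, let $G=S=M_{11}$. Then $H$ is the normalizer of a Sylow $3$-subgroup,
which has order $9$. If $O_3(K)=1$, then $K$ is a $2$-group and Sylow's theorem
applies. Otherwise $C_G(O_3(K))$ has order $9$ or $18$ \cite{Atlas}. So it
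contains a unique Sylow $3$-subgroup of $G$, and $K$ normalizes this subgroup.
Hence $K\le_G H$. \qed

\section{Proof of Theorem \ref{Simple}}

Put $U=H\cap S$. Let $H\le M\le X$ and $K\le M\cap H^g$, where we may take
$g\in S$. By Lemma \ref{reform}(1) we have to show that $K\le_M H$. We are free
to replace $K$ by an $M$-conjugate. If $S\in D_\pi$, then $M\in D_\pi$ by
Lemma \ref{known}(1),(2). So one of the six cases of Lemma \ref{list} may be
assumed to hold. As before, $\tau=\pi\setminus\{r\}$.

\smallskip
Case 1. The group $P=O_p(U)$ is a Sylow $p$-subgroup of $S$, and $H$ normalizes
it. Put $L=O^{p'}(M\cap S)$. We use two standard arguments due to Tits. By the
Bruhat decomposition, $L$ is generated by the groups $P^w$, where $w$ runs over
the monomial elements that lie in $M\cap S$. So a Cartan subgroup $T$ of
$N_S(P)$ normalizes $L$, the group $Q=LT$ is parabolic, and $L=O^{p'}(Q)$.
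Next, for a parabolic subgroup $Q$ and any $g\in S$, the group
$(P^g\cap Q)O_p(Q)$ is a Sylow $p$-subgroup of $Q$.

It follows that $(P^g\cap L)O_p(L)$ is a Sylow $p$-subgroup of $L$. It is
normalized by $K$, since $K$ normalizes both $P^g$ and $L$. After conjugation
in $L$ we have $K\le N_M(P)$. This group is solvable and contains $H$, so
$K\le_M H$.

\smallskip
Case 2. Here $X=S$, and there is nothing to prove if $M=S$ or $M$ is solvable.
We use the lists of maximal subgroups in \cite{Atlas}. In $M_{11}$ the subgroup
$H$ is maximal. In $O'N$ the maximal subgroups of order divisible by $3^4$ are
the solvable group $3^4:2^{1+4}.D_{10}$ and the group
$(3^2:4\times\Alt_6).2$. The latter does not contain $H$, since
$\Alt_6\notin E_{\{3,5\}}$. In $J_1$ the maximal subgroups of odd index are
$2^3:7:3$ and $2\times\Alt_5$.

This leaves $M=2\times\Alt_5$ and $H=2\times\Alt_4$. The image of $K$ in
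$\Alt_5$ is a $\{2,3\}$-group with a normal Sylow $2$-subgroup. So it lies in a
conjugate of $\Alt_4$, and $K\le_M H$.

\smallskip
Case 3. Let $q=p^f$. Then $f$ is prime to $|U|$. For $\PSL_2(q)$ this follows
from $(q^2-1)_{\{2,3\}}=24$. For ${}^2G_2(q)$ it holds because $f$ is odd and
$49$ does not divide $q^3+1$. In the first case $X$ does not contain
$\PGL_2(q)$, since otherwise $H$ would contain $\Sym_4$. So $X/S$ is a cyclic
$\pi$-group of order dividing $f$, and this order is prime to $|S|$. As
$\pi(\Aut(U))\subseteq\pi(S)$, we get $H=U\times F$ with $F\simeq X/S$.

Accordingly $K=K_1\times F_1$, where $K_1=K\cap S$. By the Schur--Zassenhaus
theorem we may assume that $F_1\le F$. Then $K_1$ and $U$ lie in
$C=C_{M\cap S}(F_1)$. Every proper subgroup of $U$ has prime power order, so
either $K_1$ has prime power order or $K_1\simeq U$. By Sylow's theorem or
Lemma \ref{base}(2) we have $K_1\le_C U$. Hence $K\le_M H$.

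\smallskip
Case 4. By Lemma \ref{torus} the group $H$ is $2$-nilpotent, and so is $K$.
Theorem \ref{Dom}, applied to $M$, gives $K\le_M H$.

\smallskip
Case 5. We use the notation from the proof of Lemma \ref{torus}. For these
groups $D=T$ is a maximal torus. By that proof we may choose $T$ so that
$H\le N_X(T)$, the group $H$ has a normal $r$-complement $H_\tau$, and
$N_M(T)\in D_\pi$. Put $E=\Omega_1(O_r(T\cap S))$. This is a normal
$r$-subgroup of $N_X(T)$. So it lies in $H$ and centralizes $H_\tau$.

We need two properties of $E$. First, by \cite[Theorem~4.10.3]{GLS}, $E$ is the
only elementary abelian subgroup of its rank in any Sylow $r$-subgroup of $S$
that contains it. (The exceptions in that theorem do not include our groups.)
Second, $E$ contains $\alpha^\vee(\omega)$ for every root $\alpha$, where
$\omega$ is a primitive $r$th root of unity, and
$\alpha(\alpha^\vee(\omega))=\omega^2\ne1$. So $C_{\bG}(E)^\circ=T$, and
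therefore $N_X(E)\le N_X(T)$.

Write $K=BR$, where $B$ is the normal $r$-complement and $R$ is a Sylow
$r$-subgroup. The group $M\cap S$ has an abelian $\tau$-Hall subgroup, so
$M\in D_\tau$ and we may assume that $B\le H_\tau$. Then $E$ and $R$ both lie
in $N_M(B)$. After conjugating $K$ in $N_M(B)$ we may assume that
$\langle E,R\rangle$ is an $r$-group. By the first property $R$ normalizes $E$.
By the second, $K\le N_M(T)$. This $D_\pi$-group contains $H$, so $K\le_M H$.

\smallskip
Case 6. Since $S$ is not $\pi$-singular, $n=r$. By (S1) we have
$(r,q-\eps)=1$, and $q$ is not an $r$th power. So $S=\SL_r^\eps(q)$ and $X=SF$,
where $F$ is a $\tau$-group of field automorphisms acting entrywise. Let $T$ be
the diagonal subgroup of $S$, let $A=O_\tau(T)$, and let $x$ be the permutation
matrix of $(1,\dots,r)$. The group $F$ normalizes $A$ and centralizes $x$. By
Lemma \ref{known}(5) we may assume that $H=AF\langle x\rangle$.

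As in Case 5, $M\in D_\tau$. So we may assume that the normal $r$-complement
$B$ of $K$ lies in $AF$. If $K=B$, we are done. Let $K=B\langle x_1\rangle$,
where $x_1$ has order $r$.

Suppose that $B_0=B\cap S\ne1$. The group $A^g$ contains $B_0$ and has $r$
eigenlines, which $x_1$ permutes transitively. The element $x_1$ normalizes
$B_0$, the group $B_0$ is not scalar, and $r$ is prime. Hence $B_0$ acts on
these lines by $r$ distinct characters. Since $B_0\le T$, it follows that
$C_S(B_0)=T$, and so $K\le N_M(T)$. Now $N_S(T)/T\simeq\Sym_r$, and by (S2) the
only prime of $\pi$ dividing $r!$ is $r$. So $N_M(T)\in D_\pi$ by
Lemma \ref{known}(1), and $K\le_M H$.

Suppose that $B\cap S=1$. Then $B$ is a complement to $A$ in $AF_1$ for some
$F_1\le F$. By the Lang--Steinberg theorem $H^1(F_1,T)$ is trivial. Since $A$
is a direct factor of the $F_1$-module $T$, the group $H^1(F_1,A)$ is trivial
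too. So after conjugation in $A$ we have $B=F_1$. Now $\langle x\rangle$ and
$\langle x_1\rangle$ are Sylow $r$-subgroups of $N_M(F_1)$. Hence $K$ is
conjugate in $M$ to $F_1\langle x\rangle\le H$. \qed

\section{Proof of Theorem \ref{Main}}

Let $H$ be strongly pronormal. By Lemma \ref{reform}(2) it is stable. Suppose
that $G$ has a $\pi$-singular composition factor. By the same lemma we may pass
to a quotient in which a minimal normal subgroup $A=S_1\times\dots\times S_k$
is a product of $\pi$-singular groups. Put $U_i=H\cap S_i$ and
$L_i=C_{S_i}(Z(U_i))$. The group
$$L=L_1\times\dots\times L_k=C_A(Z(H\cap A))$$
is normalized by $H$. Let $K\le L_1$ be the subgroup given by
Lemma \ref{singular}. It lies in $HL$ and in a conjugate of $H$, so $K\le H^l$
for some $l\in L$. Then $K\le H^l\cap S_1=U_1^l$, which is an $L_1$-conjugate
of $U_1$. This contradicts the choice of $K$, so both conditions are necessary.

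For the converse, take a counterexample $G$ of least order. By
Lemma \ref{reform}(1) there are $M\ge H$, $g\in G$ and $K\le M\cap H^g$ such
that no $M$-conjugate of $K$ lies in $H$. Let $A=G_1$ be the first term of the
chief series. We reach a contradiction in five steps.

\smallskip
{\it $(1)$ We may assume that $M\le HA$.}
\smallskip

The pair $G/A$, $HA/A$ satisfies all the assumptions, so $HA/A$ is strongly
pronormal in $G/A$. Hence $K^m\le HA$ for some $m\in M$. We replace $K$, $g$
and $M$ by $K^m$, $gm$ and $M\cap HA$.

\smallskip
{\it $(2)$ We may assume that $g\in A$.}
\smallskip

The group $K$ normalizes $H^g\cap A$. Since $H$ is stable, this subgroup is
conjugate to $H\cap A$ in $A$. By Lemma \ref{reform}(3), applied to the
overgroup $HA$, the group $K$ lies in an $A$-conjugate of $H$.

\smallskip
{\it $(3)$ $A=S_1\times\dots\times S_k$, where the $S_i$ are nonabelian simple
groups.}
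\smallskip

If $A$ were abelian, then $M$ would be $\pi$-separable, and we would have
$K\le_M H$.

\smallskip
{\it $(4)$ For every $i$, the group $N_K(S_i)$ normalizes an $S_i$-conjugate of
$H\cap S_i$ contained in $M$.}
\smallskip

Put $S=S_i$ and $X=\Aut_{HA}(S)=\Aut_H(S)S$. The group $\Aut_H(S)$ is a
$\pi$-Hall subgroup of $X$ and a section of $H$. By Theorem \ref{Simple} it is
strongly pronormal in $X$. By (1) and (2), the group $\Aut_K(S)$ lies in
$\Aut_M(S)\le X$ and in an $X$-conjugate of $\Aut_H(S)$. So
$\Aut_K(S)\le\Aut_{H^y}(S)$ for some $y\in N_M(S)$. Thus $N_K(S)$ normalizes
$(H\cap S)^y$, which lies in $M$. As $y\in N_H(S)A$, this subgroup is conjugate
to $H\cap S$ in $S$.

\smallskip
Now Lemma \ref{glue} gives

\smallskip
{\it $(5)$ $K\le_M H$, contrary to the choice of $K$.} \qed

\medskip
\noindent{\it Proof of Corollaries {\rm\ref{Answer}} and {\rm\ref{Exist}}.}
The equality $[n/2]=[n/3]$ fails for all $n>3$. So for a $\pi$-singular group
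$S$ we have $r\ge5$, and by (S2) all primes in $\pi\cap\pi(S)$ are at least
$5$. Since $6$ divides $|S|$, there are no $\pi$-singular groups when $\pi$
contains $2$ or $3$. Corollaries \ref{Answer}(1) and \ref{Exist} now follow
from Theorem \ref{Main} and Lemma \ref{stable}.

For Corollary \ref{Answer}(2), let $r\ge5$ be the least member of $\pi$. By
Dirichlet's theorem there are infinitely many primes $q$ that are primitive
roots modulo $r^2$ and are congruent to $1$ modulo all the other members of
$\pi$. For each of them the group $\PSL_{r+1}(q)$ is $\pi$-singular, and
Lemma \ref{singular} applies. \qed

\end{document}
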